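# A short proof that the t-embeddings of the Aztec diamond satisfy the Chelkak–Laslier–Russkikh hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berggren, Nicoletti and Russkikh proved that the perfect t-embeddings of uniformly weighted Aztec diamonds satisfy all hypotheses of the convergence theorem of Chelkak, Laslier and Russkikh. We give a short elementary proof. The two coordinates of the embedding are the signed partial row and column sums of a doubly stochastic matrix, whose entries are the squares of the entries of the Krawtchouk matrix. One exact identity, a discrete tangent-plane equation, gives both the convergence of the origami maps and the Lipschitz condition. The estimates we need all come from a three-term recurrence.

## 1. The theorem

Let $\mathcal T_n$ be the perfect t-embedding of the reduced uniform Aztec diamond $A'_{n+1}$ constructed by Chelkak and Ramassamy [CR]. It covers the domain $\diamondsuit=\{X+iY:|X|+|Y|<1\}$. Let $\mathcal O_n$ be its origami map, in the normalization called $\mathcal O'_n$ in [CR, BNR]. Section 2 recalls what we use about these objects.

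By [CLR, Theorem 1.4], the gradients of the height correlation functions converge to those of a Gaussian free field under four hypotheses. We state them as in [BNR]; they involve a sequence of scales $\delta_n\to0$.

* **Domains.** The domains covered by $\mathcal T_n$ converge. This is trivial here, since they all equal $\diamondsuit$.
* **Maximal surface.** The maps $\mathcal O_n$ converge locally uniformly to a real function whose graph is space-like and has zero mean curvature in $\mathbb R^{2,1}$.
* **Lip.** For each compact $K\subset\diamondsuit$ there is $\kappa<1$ such that, for large $n$, $|\mathcal O_n(z)-\mathcal O_n(z')|\le\kappa|z-z'|$ whenever $z,z'\in K$ and $|z-z'|\ge\delta_n$.
* **Exp-Fat.** For each compact $K\subset\diamondsuit$ there is a sequence $\delta'_n\to0$ with the following property. The faces of either colour can be triangulated so that, after one removes all triangles and all faces of the other colour that contain a disc of radius $\exp(-\delta_n'/\delta_n)$, the remaining vertex-connected components in $K$ have size tending to $0$.

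The main theorem of [BNR] (Theorem 1.1 there) says that these hypotheses hold with $\delta_n=(\log n)/n$. We prove it in the following form. Put
$$\vartheta(X+iY)=\frac{\sqrt2}{\pi}\arcsin\Big(\sin\frac{\pi(X+Y)}2\,\sin\frac{\pi(X-Y)}2\Big).$$

**Theorem.**

1. *The graph of $\vartheta$ over $\diamondsuit$ is space-like and has zero mean curvature. Its boundary is the quadrilateral with vertices $(\pm1,1/\sqrt2)$ and $(\pm i,-1/\sqrt2)$.*

*For each compact $K\subset\diamondsuit$ there are a constant $C$ and a sequence $\varepsilon_n\to0$ such that the following hold for large $n$.*

2. *Every face meeting $K$ is a quadrilateral, and one of its diagonals cuts it into two triangles of diameter at most $C/n$ and inradius at least $1/(Cn)$.*
3. *We have $|\mathcal O_n(0)|\le C/n$, and for all $z,z'\in K$,*
$$\big|(\mathcal O_n-\vartheta)(z)-(\mathcal O_n-\vartheta)(z')\big|\le\varepsilon_n|z-z'|+C/n .$$

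**Corollary (the main theorem of [BNR]).** *All four hypotheses hold with $\delta_n=(\log n)/n$.*

*Proof.* Enlarge $K$ so that it is convex and contains $0$. Since $\vartheta(0)=0$, part 3 with $z'=0$ gives $\mathcal O_n\to\vartheta$ uniformly on $K$.

By part 1, $\kappa_0=\max_K|\nabla\vartheta|<1$. Part 3 gives
$$|\mathcal O_n(z)-\mathcal O_n(z')|\le\Big(\kappa_0+\varepsilon_n+\frac{C}{\log n}\Big)|z-z'|\qquad\text{if }|z-z'|\ge\delta_n .$$
So Lip holds with any $\kappa\in(\kappa_0,1)$.

For Exp-Fat take $\delta'_n=1/\log n$. For large $n$ we have $\exp(-n/\log^2n)<1/(Cn)$, so by part 2 everything that meets $K$ is removed. ∎

### Previous work

The embeddings and their recurrence are due to [CR], which also predicted the limit surface. To my knowledge, the only previous complete proof of the corollary is that of [BNR]. It has four stages.

1. Domino shuffling expresses $\mathcal T_n$ and $\mathcal O_n$ through edge probabilities.
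2. Convergence is deduced from the arctangent law of Cohn, Elkies and Propp [CEP], whose proof uses saddle points and exponential sums. Maximality of the limit is taken from [CR].
3. Edge lengths and angles are controlled by steepest descent in a double contour integral for the inverse Kasteleyn matrix.
4. Lip is derived from these bounds by a geometric case analysis. Exp-Fat follows from the same bounds.

Later work on the hexagon and on periodic weights [BNR2, BNR3] also uses inverse Kasteleyn formulas and steepest descent. The bounds of stage 3 are extended to generalized tower graphs in [KV].

### What is new

The proof below takes only the construction of $\mathcal T_n$ and $\mathcal O_n$ as input. It uses no edge probabilities, inverse Kasteleyn matrix, contour integrals or quoted asymptotics, and it needs no separate geometric argument for Lip.

The new ingredients are three exact formulas: the partial-sum formula (7), the tangent-plane identity (9), and the area formula (10). As a by-product, Lip holds on convex $K$ with any constant larger than the Lipschitz constant of the limit.

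Several tools are classical, and we reprove the cases we need.

* Squared Krawtchouk polynomials appear as creation rates in work of Gessel, Ionescu and Propp; see [CEP, Proposition 2]. Their linear recurrence also appears in quantum optics [JC].
* The telescoping sum in Lemma 2 is the Christoffel–Darboux argument.
* Lemmas 3 and 4 use the moment and Turán-determinant methods for slowly varying recurrences; compare [KVA, MNT].
* The graph of $\vartheta$ is a piece of the space-like Scherk surface $\sin t=\sin x\sin y$; see [KL].

## 2. The input

The inner vertices of $\mathcal T_n$ are labelled by the points $(j,k)\in\mathbb Z^2$ with $|j|+|k|<n$. There are also four outer vertices $E,N,W,S$. We use the following facts from [CR, Section 2, in particular Propositions 2.4, 2.5 and 2.7].

**Geometry.** The map $\mathcal T_n$ is a proper embedding whose faces are convex polygons tiling $\overline\diamondsuit$. Each unit lattice square whose four corners are inner vertices bounds a face. The map $\mathcal O_n$ is continuous and is an isometry on each face.

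**Recurrence.** At $E,N,W,S$, the values of $\mathcal T_n$ are $1,i,-1,-i$ and those of $\sqrt2\,\mathcal O_n$ are $1,-1,1,-1$. Initially $\mathcal T_1(0,0)=0$ and $\sqrt2\,\mathcal O_1(0,0)=-i$.

Let $G_n$ denote the vertex values of either $\mathcal T_n$ or $\mathcal O_n$. Then $G_{n+1}(j,k)=G_n(j,k)$ at inner vertices of $\mathcal T_n$ with $j+k+n$ even. For $0\le a,b\le n$ put
$$f_n(a,b)=G_{n+1}(a+b-n,\,a-b),$$
and put $f_n(a,b)=0$ for all other integers $n,a,b$. Define
$$\square f_n(a,b)=f_n(a,b)+f_{n-2}(a-1,b-1)-\frac12\sum_{s,t\in\{0,1\}}f_{n-1}(a-s,b-t).$$
For $n\ge1$, the function $\square f_n$ vanishes except at the corners $(n,n),(n,0),(0,0),(0,n)$. There it equals half the value at $E,N,W,S$ respectively.

### Coordinates

By an *array* we mean a function $f_n(a,b)$ supported on $0\le a,b\le n$. Label the four corners by the signs $\sigma=\operatorname{sgn}(2a-n)$ and $\sigma'=\operatorname{sgn}(2b-n)$. We say that an array has *data* $(\gamma_0;\gamma(\sigma,\sigma'))$ if $f_0(0,0)=\gamma_0$ and, for every $n\ge1$, $\square f_n$ equals $\gamma/2$ at the corners and $0$ elsewhere. The data determine the array.

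Using the indexing above, define real arrays $P,Q,\Theta,\rho$ by
$$P+iQ=(1+i)\overline{\mathcal T},\qquad \Theta-i\rho=\sqrt2\,\mathcal O .$$
Let $\mathbf 1$ be the indicator of $0\le a,b\le n$. These five arrays have the data
$$P:(0;\sigma),\quad Q:(0;\sigma'),\quad\Theta:(0;\sigma\sigma'),\quad\rho:(1;0),\quad\mathbf 1:(1;1).$$
Uniqueness gives two symmetries:

* the *transposition* $a\leftrightarrow b$ sends $(P,Q,\Theta)$ to $(Q,P,\Theta)$;
* the *reflection* $a\mapsto n-a$ sends $(P,Q,\Theta)$ to $(-P,Q,-\Theta)$.

Place the vertex $(j,k)$ of $\mathcal T_n$ at the point $\frac12(n+j+k,\;n+j-k)$. There are then two kinds of inner vertices:

* *nodes* $(a,b)$ with $0<a,b<n$, which carry the value $f_n(a,b)$;
* *centres* $(a-\frac12,b-\frac12)$ with $1\le a,b\le n$, which carry the value $f_{n-1}(a-1,b-1)$.

A *cell* is a square $[a-1,a]\times[b-1,b]$ whose corners are nodes. Joining its centre to its corners cuts it into four *triangles*. Each triangle is half of a quadrilateral face, cut along the diagonal that joins the two nodes of that face. Lengths and areas of triangles always refer to their images in the $(P,Q)$-plane.

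## 3. Exact formulas

### The Krawtchouk matrix

Let $\varphi_{n,a}(x,y)=x^ay^{n-a}/\sqrt{a!\,(n-a)!}$, and let $\xi=(x+y)/\sqrt2$ and $\eta=(x-y)/\sqrt2$. Define the real array $U$ by
$$\varphi_{n,b}(\xi,\eta)=\sum_{a=0}^nU_n(a,b)\,\varphi_{n,a}(x,y).$$

The substitution $(x,y)\mapsto(\xi,\eta)$ is an involution, so the matrix $U_n$ is its own inverse. It is symmetric, because
$$\sum_{n,b}\varphi_{n,b}(\xi,\eta)\varphi_{n,b}(s,t)=\exp(\xi s+\eta t)$$
is invariant under $(x,y)\leftrightarrow(s,t)$. Hence $U_n$ is orthogonal. Replacing $y$ by $-y$ and transposing gives $U_n(n-a,b)=(-1)^{n-b}U_n(a,b)$.

Multiply the defining identity in degree $n-1$ by $x\pm y$, or apply $\partial_x\pm\partial_y$ to it. For $n\ge1$ and $0\le a,b\le n$ this gives
$$\sqrt{2b}\;U_n(a,b)=\sqrt a\,U_{n-1}(a-1,b-1)+\sqrt{n-a}\,U_{n-1}(a,b-1),\tag{1}$$
$$\sqrt{2(n-b)}\;U_n(a,b)=\sqrt a\,U_{n-1}(a-1,b)-\sqrt{n-a}\,U_{n-1}(a,b),\tag{2}$$
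$$\sqrt{2b}\;U_{n-2}(a-1,b-1)=\sqrt a\,U_{n-1}(a,b)+\sqrt{n-a}\,U_{n-1}(a-1,b),\tag{3}$$
$$\sqrt{2(n-b)}\;U_{n-2}(a-1,b-1)=\sqrt a\,U_{n-1}(a,b-1)-\sqrt{n-a}\,U_{n-1}(a-1,b-1).\tag{4}$$

For fixed $n$ write
$$p_a=\frac{2a-n}{n+1},\qquad c_a=\frac{2\sqrt{a(n+1-a)}}{n+1}=\sqrt{1-p_{a-1/2}^2}\,.$$
In the basis $\varphi_{n,a}$, the operator $\frac{2}{n+1}x\partial_y$ has a matrix $L$ whose only nonzero entries are $L(a,a-1)=c_a$. The operator $\frac2{n+1}y\partial_x$ has matrix $L^{\mathsf T}$.

The identity $x\partial_y+y\partial_x=\xi\partial_\xi-\eta\partial_\eta$ therefore gives the three-term recurrence
$$c_aU_n(a-1,b)+c_{a+1}U_n(a+1,b)=2p_b\,U_n(a,b).\tag{5}$$
The identity $x\partial_y-y\partial_x=\eta\partial_\xi-\xi\partial_\eta$ gives $(L-L^{\mathsf T})U_n=U_n(L^{\mathsf T}-L)$, so $(L-L^{\mathsf T})U_n$ is a symmetric matrix. Consequently
$$R(a,b):=\tfrac12U_n(a,b)\big(c_aU_n(a-1,b)-c_{a+1}U_n(a+1,b)\big)=R(b,a).\tag{6}$$

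### Solving the recurrence

**Lemma 1.** *For $0\le a,b\le n$,*
$$\rho_n(a,b)=U_n(a,b)^2,\qquad P_n(a,b)=Q_n(b,a)=\sum_{s}\operatorname{sgn}(a-s)\,U_n(s,b)^2.\tag{7}$$
*For $1\le a,b\le n$, the array $H=P+Q+\Theta$ satisfies*
$$H_n(a,b)-H_{n-1}(a-1,b-1)=\rho_n(a,b)+\rho_{n-1}(a-1,b-1).\tag{8}$$

*Proof.* Square (1)–(4), add, and divide by $2n$. The cross terms cancel, and we find that $\square$ annihilates the array $U_n(a,b)^2$ for $n\ge1$. Since $U_0(0,0)=1$, this array is $\rho$.

The sum in (7) is defined for all integers $a,b$. It is annihilated by $\square$ for $n\ge1$, because $\square$ commutes with shifts in $a$. For $0\le b\le n$ it equals $1$ when $a>n$ and $-1$ when $a<0$. Replace these values by $0$ to obtain an array. Within $0\le a,b\le n$, this changes $\square$ only at $a=n$ and $a=0$, where it becomes, respectively,
$$\pm\big(\tfrac12 1_{b<n}+\tfrac12 1_{b>0}-1_{0<b<n}\big)=\pm\tfrac12 1_{b\in\{0,n\}}.$$
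The resulting array has data $(0;\sigma)$, so it is $P$.

Finally, on all of $\mathbb Z^3$, $\square\rho$ is the indicator of $n=a=b=0$. Comparing data gives
$$(\mathbf 1+H-\rho)_n(a,b)=2\sum_{s\ge1}\rho_{n-s}(a-s,b-s),$$
since both sides have data $(0;(1+\sigma)(1+\sigma'))$. Taking a difference gives (8). ∎

### One triangle

Fix $1\le a,b\le n$, and consider the triangle with base from $(a-1,b)$ to $(a,b)$ and apex $(a-\frac12,b-\frac12)$. For an array $f$, the increments along its sides are
$$\Delta_+f=f_n(a,b)-f_{n-1}(a-1,b-1),\qquad \Delta_-f=f_n(a-1,b)-f_{n-1}(a-1,b-1),$$
and $\Delta f=f_n(a,b)-f_n(a-1,b)$. Put
$$u=U_n(a,b),\quad v=U_n(a-1,b),\quad e=U_{n-1}(a-1,b-1),\quad\lambda=\sqrt{\frac a{n+1-a}}\,.$$

**Lemma 2.** *Along the base,*
$$\Delta(\Theta-R)=p_b\,\Delta P+p_{a-1/2}\,\Delta Q.\tag{9}$$
*The area of the triangle is*
$$\frac a{4b}\Big(u^2+\frac{v^2}{\lambda^2}\Big)\,\Big|u^2+v^2-\frac{2p_{b-1/2}}{c_a}\,uv\Big|.\tag{10}$$

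*Proof.* Write $u_s=U_n(s,b)$ and $e_s=U_{n-1}(s-1,b-1)$. By (1) and (3), for $1\le s\le n$,
$$\sqrt{2b}\,u_{s-1}=\sqrt{s-1}\,e_{s-1}+\sqrt{n+1-s}\,e_s,\qquad \sqrt{2b}\,e_s=\sqrt s\,u_s+\sqrt{n+1-s}\,u_{s-1}.$$
In particular,
$$\sqrt{2b/a}\;e=u+v/\lambda.\tag{11}$$
The two relations also give
$$\sqrt{2b}\,(u_{s-1}^2-e_s^2)=\sqrt{s-1}\,u_{s-1}e_{s-1}-\sqrt s\,u_se_s,$$
which telescopes. By (7) and $\sum_su_s^2=\sum_se_s^2=1$,
$$\Delta_+P=u^2+e^2+2\sum_{s=1}^a(u_{s-1}^2-e_s^2)=u^2+e^2-\sqrt{2a/b}\;ue .$$

Transposition gives $\Delta_+Q=u^2+e^2-\sqrt{2b/a}\,ue$. Using (11) and then (8), we get
$$\Delta_+Q=e^2-uv/\lambda,\qquad \Delta_+(P+\Theta)=u^2+uv/\lambda .$$
The reflection exchanges $\Delta_+$ with $\Delta_-$ and $\lambda$ with $1/\lambda$. It preserves $e^2$, and exchanges $u$ with $v$ up to a common sign. Hence
$$\Delta_-Q=e^2-\lambda uv,\qquad\Delta_-(P+\Theta)=-v^2-\lambda uv .$$
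By (7), $\Delta P=u^2+v^2$. Subtracting the last two displays now gives
$$\Delta\Theta=(\lambda+\lambda^{-1})uv=\frac{2uv}{c_a},\qquad \Delta Q=(\lambda-\lambda^{-1})uv=p_{a-1/2}\,\frac{2uv}{c_a}.$$
Thus $\Delta\Theta-p_{a-1/2}\Delta Q=2c_auv$. On the other hand, (5) and (6) give
$$R(a,b)=c_auv-p_bu^2,\qquad R(a-1,b)=p_bv^2-c_auv.\tag{12}$$
So $\Delta R=2c_auv-p_b\Delta P$, and (9) follows.

For the area, put $h=\sqrt{a/(2b)}\,e$. By (11), $h=\frac a{2b}(u+v/\lambda)$ and $e^2=h(u+v/\lambda)$. The increments found above then factor as
$$\Delta(P+iQ)=(u-iv/\lambda)(u+i\lambda v),\qquad\Delta_+(P+iQ)=(u-iv/\lambda)(u-h+ih).\tag{13}$$
Twice the area is therefore $(u^2+v^2/\lambda^2)\,|h(u+\lambda v)-\lambda uv|$. Finally,
$$h(u+\lambda v)-\lambda uv=\frac a{2b}\Big(u^2+v^2+\Big(\lambda+\frac1\lambda-\frac{2b\lambda}a\Big)uv\Big),$$
and $\lambda+1/\lambda-2b\lambda/a=-2p_{b-1/2}/c_a$. ∎

## 4. Two estimates

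We rescale by identifying $(a,b)$ with $(p_a,p_b)$. Let $D_r$ be the closed disc of radius $r$ about the origin. The map
$$\tau(p,q)=\frac2\pi\Big(\arctan\frac p{\sqrt{1-p^2-q^2}},\ \arctan\frac q{\sqrt{1-p^2-q^2}}\Big)$$
is a homeomorphism from the open unit disc onto the square $(-1,1)^2$.

**Lemma 3 (arcsine law).** *If $n\to\infty$ and $p_b\to q\in(-1,1)$, then the probability measures*
$$\mu_{n,b}=\sum_aU_n(a,b)^2\,\delta_{p_a}$$
*converge weakly to the law of $\sqrt{1-q^2}\,\sin\theta$, where $\theta$ is uniform on $(-\frac\pi2,\frac\pi2)$. Consequently, for each $r<1$, uniformly over nodes in $D_r$,*
$$(P_n,Q_n)(a,b)=\tau(p_a,p_b)+o(1).$$

*Proof.* Let $J=\frac12(L+L^{\mathsf T})$. By (5), $J=U_n\operatorname{diag}(p_0,\dots,p_n)U_n$, so the $k$-th moment of $\mu_{n,b}$ is $J^k(b,b)$. This is a sum over closed nearest-neighbour walks of length $k$ from $b$, and the weight of each step tends to $\frac12\sqrt{1-q^2}$. The odd moments vanish, and the even moments tend to $\binom k{k/2}2^{-k}(1-q^2)^{k/2}$. These are the moments of the stated law. All the measures are supported in $[-1,1]$, so they converge weakly.

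The limit law has no atoms. If $(p_a,p_b)\to(p,q)\in D_r$, then (7) gives
$$P_n(a,b)\to\frac2\pi\arcsin\frac p{\sqrt{1-q^2}}=\frac2\pi\arctan\frac p{\sqrt{1-p^2-q^2}} .$$
Transposition gives the limit of $Q_n$. Uniformity follows from the compactness of $D_r$. ∎

Below, $A\asymp B$ means that $A/B$ lies between two positive constants for large $n$. All implied constants may depend on $r$.

**Lemma 4.** *Fix $r<1$. Uniformly over nodes in $D_r$,*
$$U_n(a,b)^2+U_n(a-1,b)^2\asymp1/n.\tag{14}$$
*Every triangle of a cell meeting $D_r$ has diameter $\asymp1/n$ and inradius $\asymp1/n$. At the nodes of such a cell, $\rho$ and $R$ are $O(1/n)$.*

*Proof.* Fix $r'\in(r,1)$, and let $|p_b|\le r$. Let $I$ be the interval of integers $a$ with $(p_a,p_b)\in D_{r'}$. It contains every $a$ with $|p_a|\le r'-r$, so $|I|\asymp n$. Put $u_a=U_n(a,b)$ and
$$M_a=u_a^2+u_{a-1}^2,\qquad E_a=c_aM_a-2p_bu_au_{a-1}.$$
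For $a\in I$ we have $c_a^2-p_b^2\ge1-r'^2-O(1/n)$, so $E_a\asymp M_a$.

By (5),
$$E_a=c_au_a^2-c_{a+1}u_{a-1}u_{a+1},\qquad E_{a+1}=c_{a+1}u_a^2-c_au_{a-1}u_{a+1}.$$
If $a,a+1\in I$, then $c_{a+1}-c_a=O(1/n)$, and so
$$E_{a+1}-E_a=(c_{a+1}-c_a)(u_a^2+u_{a-1}u_{a+1})=O(1/n)\,(E_a+E_{a+1}).$$
Thus $E_a$ changes by a factor $1+O(1/n)$ at each of at most $n$ steps. It follows that all the $M_a$ with $a\in I$ are comparable.

Their sum is at most $2$. It is at least $\mu_{n,b}([r-r',r'-r])$, which is bounded below uniformly in $|p_b|\le r$ by Lemma 3 and compactness. This proves (14).

Now apply (14), with a slightly larger radius, to a cell meeting $D_r$. The bounds on $\rho$ and $R$ follow from (7) and (12). In the notation of Lemma 2 we have $a/b\asymp1$ and $\lambda\asymp1$. Also $|p_{b-1/2}|/c_a$ is bounded by a constant less than $1$, because
$$c_a^2-p_{b-1/2}^2=1-p_{a-1/2}^2-p_{b-1/2}^2\ge 1-r^2-O(1/n).$$
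So the triangle of Lemma 2 has sides $O(1/n)$ by (13), and area $\asymp n^{-2}$ by (10). Its diameter and inradius are therefore $\asymp1/n$. The other three triangles of a cell are images of triangles of this type under transpositions and reflections, which preserve $D_r$ and act isometrically on the $(P,Q)$-plane. ∎

## 5. Proof of the theorem

The change of variables $z\mapsto P+iQ=(1+i)\bar z$ maps $\diamondsuit$ onto $(-1,1)^2$ and multiplies distances by $\sqrt2$. Let $F_n$ and $F$ denote $\sqrt2\,\mathcal O_n$ and $\sqrt2\,\vartheta$, regarded as functions of $(P,Q)$. It suffices to prove the corresponding statements for $F_n$ and $F$, with $K=[-s,s]^2$ and $0<s<1$.

### Part 1: the surface

With $\alpha=\pi P/2$ and $\beta=\pi Q/2$, we have $F=\frac2\pi\arcsin(\sin\alpha\sin\beta)$. Differentiation gives
$$\nabla F=\frac{(\cos\alpha\sin\beta,\ \sin\alpha\cos\beta)}{\sqrt{1-\sin^2\alpha\sin^2\beta}},\qquad 1-|\nabla F|^2=\frac{\cos^2\alpha\cos^2\beta}{1-\sin^2\alpha\sin^2\beta}>0 .$$
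So the graph is space-like, and
$$\frac{\nabla F}{\sqrt{1-|\nabla F|^2}}=(\tan\beta,\ \tan\alpha).$$
This vector field is divergence-free, which is the zero mean curvature equation. The boundary values $F(\pm1,Q)=\pm Q$ and $F(P,\pm1)=\pm P$ give the stated quadrilateral.

Comparing the last display with the definition of $\tau$, we also obtain
$$\nabla F(\tau(p,q))=(q,p).\tag{15}$$

### Part 2: the faces

Choose $r<1$ so that $\tau(\operatorname{int}D_r)$ contains a compact neighbourhood $K'$ of $K$. Call a cell, and each of its triangles, *good* if the cell meets $D_r$.

Let $\tau_n$ send each rescaled vertex to its position $(P,Q)$, and extend $\tau_n$ affinely over the triangles. By Lemmas 3 and 4, $\tau_n\to\tau$ uniformly on $D_r$. For large $n$, the loop $\tau_n(\partial D_r)$ therefore has the same nonzero winding number as $\tau(\partial D_r)$ about every point of $K'$. Hence the images of the good triangles cover $K'$.

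Faces do not overlap, so every face meeting $K$ contains a good triangle. The other half of that face lies in an adjacent cell. Lemma 4, with a slightly larger $r$, now proves part 2.

### Part 3: the origami map

We construct a real piecewise affine function $\Psi_n$ that is close to $F_n$ and whose gradient is close to $\nabla F$.

At the nodes of good cells put $\Psi_n=\Theta-R$. Consider a good cell with rescaled centre $(p,q)$, and let $A(P,Q)=qP+pQ$.

Identity (9) applies to the two horizontal sides of the cell. Its transpose applies to the two vertical sides, because $\Theta$ and $R$ are symmetric. In all four identities the coefficients of $(\Delta P,\Delta Q)$ are $(q,p)+O(1/n)$, and the sides have length $O(1/n)$. So the values of $\Psi_n-A$ at the four nodes differ by $O(n^{-2})$.

Define $\Psi_n$ at the centre of the cell so that $\Psi_n-A$ equals the average of these four values. Then extend $\Psi_n$ affinely over the image of each good triangle. Since $\mathcal T_n$ is an embedding, this defines a continuous function on a set containing $K$.

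On each triangle of the cell, the affine function $\Psi_n-A$ oscillates by $O(n^{-2})$, and the inradius is $\asymp1/n$. Hence
$$\nabla\Psi_n=(q,p)+O(1/n).$$
The triangle lies within $o(1)$ of $\tau(p,q)$, so $\nabla F=(q,p)+o(1)$ on it by (15). Both estimates are uniform over good cells. As $K$ is convex, $\Psi_n-F$ is $\varepsilon_n$-Lipschitz on $K$ for some $\varepsilon_n\to0$.

At the nodes, $F_n-\Psi_n=R-i\rho=O(1/n)$ by Lemma 4. On each good triangle both $F_n$ and $\Psi_n$ have bounded derivative, and the diameter is $O(1/n)$. So $F_n-\Psi_n=O(1/n)$ throughout $K$. Altogether,
$$|(F_n-F)(Z)-(F_n-F)(Z')|\le\varepsilon_n|Z-Z'|+O(1/n)\qquad(Z,Z'\in K).$$

Finally, the central vertex $(j,k)=(0,0)$ is fixed by the transposition and the reflection, so $P=Q=\Theta=0$ there. Thus $\operatorname{Re}F_n(0)=0$. Since $\Psi_n$ is real, $\operatorname{Im}F_n(0)=O(1/n)$. This proves part 3 and the theorem. ∎
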